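\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sig}{\operatorname{Sig}}
\newcommand{\bSig}{\overline{\operatorname{Sig}}}
\newcommand{\cok}{\operatorname{Cok}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
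\newcommand{\near}[1]{\lfloor #1\rceil}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[A short proof of universal rank fluctuations]{A short proof of universal rank fluctuations\\ for matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen and Van Peski proved that the $p$-ranks of the cokernel of a product of $k$ independent $n\times n$ matrices with iid entries, centered at $\log_p k$, have a universal limit law as $n,k\to\infty$. We give a short self-contained proof of their theorem, including existence and uniqueness of the limit law, and of the rescaled moment method behind it.

One Fourier estimate for a single matrix gives the moments. One interpolation formula shows that they determine the limit. A comparison of $k$ factors with $pk$ factors shows that no mass escapes to $-\infty$, a step which previously rested on the exact solution of the Haar case.
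\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preface}
A product of $k$ independent $n\times n$ random integer matrices loses rank modulo a prime $p$ very slowly. Its corank is about $\log_p k$, with fluctuations of constant order. For Haar distributed $p$-adic entries, Van Peski \cite{VP1} found the limit law of these fluctuations and of their analogues modulo $p^d$, and in \cite{VP2} he realized it as a fixed-time marginal of a particle system, the reflecting Poisson sea. Nguyen and Van Peski \cite{NVP} then showed that the same law arises from every entry distribution that is nonconstant modulo $p$.

The purpose of this note is to prove their theorem from scratch in a few pages. We use only textbook facts: Smith normal form, Fourier inversion on finite abelian groups, and the theorems of Prokhorov and Stone--Weierstrass.

\subsection{Universal limits for matrix products}
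Fix a prime $p$ and an integer $d\ge1$. Let
\[
\Sig_d=\{x\in\Z^d: x_1\ge\dots\ge x_d\},\qquad \Y_d=\{\la\in\Sig_d:\la_d\ge0\}.
\]
For $\la\in\Y_d$ put $|\la|=\sum_i\la_i$ and $\la_{d+1}=0$, and let
\[
G_{\la'}=\bigoplus_{i=1}^d(\Z/p^i\Z)^{\la_i-\la_{i+1}},
\]
a group of order $p^{|\la|}$. If $G$ is an abelian group of order $p^\ell$, then $n_{\max}(G)$ denotes the number of chains of subgroups $0=H_0<H_1<\dots<H_\ell=G$.

For an $n\times n$ matrix $M$ over $\Z$ or $\Z_p$, let $\cok(M)$ be its cokernel over that ring, and put $\cok_p(M)=\Z_p^n/M\Z_p^n$. When $\det M\ne0$, the module $\cok_p(M)$ is isomorphic to the $p$-primary part $\cok(M)[p^\infty]$. The rank of a finitely generated $\Z_p$-module $H$ is $\rank(H)=\dim_{\F_p}H/pH$. We write $\near{x}$ for the integer nearest to $x$.

Throughout, $\xi$ is a random variable in $\Z$ or $\Z_p$ that is nonconstant modulo $p$, and $\xi'$ is an independent copy. We set
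\[
\sigma=\P(\xi\equiv\xi'\bmod p)^{1/2}\in[p^{-1/2},1).
\]
The matrices $A,A_1,A_2,\dots$ are independent and $n\times n$, with iid entries distributed as $\xi$. Their dependence on $n$ is suppressed.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] For every $\chi>0$ there is a $\Sig_d$-valued random variable $\cL_{d,p^{-1},\chi}$, unique in law, such that
\begin{equation}\label{eq:Lmoments}
\E\big[p^{\la\cdot\cL_{d,p^{-1},\chi}}\big]=\frac{((p-1)\chi)^{|\la|}}{|\la|!}\,n_{\max}(G_{\la'})\qquad\text{for all }\la\in\Y_d.
\end{equation}
\item[(ii)] Suppose that $k(n)\to\infty$ and $k(n)\theta^n\to0$ for some $\theta\in(\sigma,1)$. Put $G_n=\cok_p(A_{k(n)}\cdots A_1)$. Let $\zeta\in\R$, and let $(n_j)$ be a subsequence along which $-\log_pk(n_j)\to\zeta$ in $\R/\Z$. Then
\[
\big(\rank(p^{i-1}G_{n_j})-\near{\log_pk(n_j)+\zeta}\big)_{1\le i\le d}\longrightarrow\cL_{d,p^{-1},p^{-\zeta}/(p-1)}
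\]
in distribution.
\item[(iii)] If $k(n)\to\infty$ and $k(n)=o(n^{1/5})$, then the conclusion of \textup{(ii)} also holds for $G_n=\cok(A_{k(n)}\cdots A_1)[p^\infty]$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{NVP}, Theorem 1.1 there, assumes $k(n)=O(e^{(\log n)^{1-\varepsilon}})$. Such a sequence is $n^{o(1)}$, so that theorem is contained in (i) and (iii). Parts (ii) and (iii) differ only in whether the free part of the cokernel of a singular product is kept or discarded.

\begin{rmk}
As in \cite{NVP}, the limit is defined here by its moments. It agrees with the explicit law of \cite{VP1}, because both are the limit for Haar entries. We do not use or reprove the explicit formulas of \cite{VP1}.
\end{rmk}

\subsection{Moments of growing groups}
We also prove the second main result of \cite{NVP}. Let $\bSig_d$ be the set of weakly decreasing $d$-tuples in $\Z\cup\{-\infty\}$. For $q>1$ we use the conventions $q^{-\infty}=0$ and $0^0=1$, and write $q^{\la\cdot x}=\prod_i(q^{x_i})^{\la_i}$. The map $x\mapsto(q^{x_1},\dots,q^{x_d})$ identifies $\bSig_d$ with a closed subset of $[0,\infty)^d$, and we give $\bSig_d$ this topology, which does not depend on $q$. The functions $q^{\la\cdot x}$ with $\la\in\Y_d$ are then continuous. Each point of $\Sig_d$, and each set $\{x:x_d\le t\}$ with $t\in\Z$, is both open and closed.

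\begin{defi}[\cite{NVP}]
A family $(C_\la)_{\la\in\Y_d}$ is \emph{nicely-behaved} with respect to $q$ if, whenever $\la_2,\dots,\la_d$ are held fixed, there is a function $s$ with $s(t)/t\to\infty$ as $t\to\infty$ such that
\[
|C_\la|=O\big(q^{\la_1^2/2-s(\la_1)}\big).
\]
\end{defi}

\begin{theorem}[Rescaled moment method]\label{thm:rescaled}
Let $G_n$ be random finitely generated $\Z_p$-modules, for instance finite abelian $p$-groups. Let $c_n,\zeta\in\R$ satisfy $-c_n\to\zeta$ in $\R/\Z$. Suppose that the limits
\[
C_\la=p^{-\zeta|\la|}\lim_{n\to\infty}p^{-|\la|c_n}\,\E[\#\Hom(G_n,G_{\la'})],\qquad\la\in\Y_d,
\]
exist, are finite, and are nicely-behaved with respect to $p$. Then there is a $\bSig_d$-valued random variable $X$, unique in law, with $\E[p^{\la\cdot X}]=C_\la$ for all $\la\in\Y_d$. Moreover $(\rank(p^{i-1}G_n)-\near{c_n+\zeta})_{1\le i\le d}$ converges to $X$ in distribution.
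\end{theorem}

\subsection{Methods and earlier work}
The proof in \cite{NVP} has three parts.
\begin{enumerate}
\item[(A)] The moments of the product are computed with Wood's codes and depth \cite{W0,W1}, by making the error terms of \cite{NVP0} explicit in $k$.
\item[(B)] Theorem \ref{thm:rescaled} is proved by inverting an infinite triangular system indexed by signatures.
\item[(C)] The limit is shown to lie in $\Sig_d$ by quoting \cite[Theorem 10.1]{VP1}, whose proof is an asymptotic analysis of Hall--Littlewood processes.
\end{enumerate}
Two later arguments shorten (A). M\'esz\'aros \cite{M1} deduces the moments from a form of Wood's single-matrix estimate that is uniform in the target vector, and reaches $\log k=o(n)$. He proves that estimate with codes and depth, and quotes (B) and (C). Lvov \cite{L2} uses the main estimate of \cite{L1} to compare the product with a Haar product in total variation. Combined with \cite{VP1}, this already gives convergence in the range of Theorem \ref{thm:main}(ii), so that range is not new. On this route the limit comes from \cite{VP1}, and its characterization by \eqref{eq:Lmoments} is a separate matter.

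We keep the overall plan of \cite{NVP} and give a short argument for each part.

For (A), we take from \cite{M1} the reduction to a uniform single-matrix estimate, and from \cite{NVP} the count of subgroup chains. We prove the estimate directly, sorting vectors by the subgroup generated by their frequent entries. This is a stripped-down form of Wood's dichotomy between codes and non-codes. Related splittings and averages of character sums appear in \cite{M2,S}.

For (B), we test against an infinite product vanishing on a geometric progression, an idea due to Heath-Brown \cite{HB} and used in \cite{W0,NVP}. We omit one factor of the product and let its smallest zero tend to $0$. This isolates a single value of $X_1$ with no system to invert. Once $X_1$ is fixed the other coordinates range over a compact set, where moments always determine a measure.

For (C), we use a zero--one argument, which we have not seen elsewhere. Passing from $k$ to $pk$ factors shifts the limit by exactly $1$, while the ranks of a product are at least those of each of $p$ independent blocks. The escaping mass is therefore at most its own $p$th power.

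\subsection{Outline}
Section \ref{sec:moment} proves Theorem \ref{thm:rescaled}. Section \ref{sec:single} contains the single-matrix estimate, and Section \ref{sec:count} derives the moments of a product from it. Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.

\section{The moment method for random signatures}\label{sec:moment}

As in \cite{NVP}, we prove a statement with a real parameter in place of $p$.

\begin{theorem}\label{thm:general}
Let $q>1$, and let $(C_\la)_{\la\in\Y_d}$ be nicely-behaved with respect to $q$. Let $X^{(n)}$ be $\bSig_d$-valued random variables with $\E[q^{\la\cdot X^{(n)}}]\to C_\la$ for all $\la\in\Y_d$. Then there is a $\bSig_d$-valued $X$, unique in law, with $\E[q^{\la\cdot X}]=C_\la$ for all $\la\in\Y_d$, and $X^{(n)}\to X$ in distribution.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:rescaled} from Theorem \ref{thm:general}]
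For a finitely generated $\Z_p$-module $H$,
\[
\#\Hom(H,G_{\la'})=p^{\sum_i\la_i\rank(p^{i-1}H)}.
\]
Indeed, both sides are multiplicative over direct sums. Both equal $p^{\la_1+\dots+\la_{\min(a,d)}}$ when $H=\Z/p^a\Z$, and $p^{|\la|}$ when $H=\Z_p$. Since $\near{c_n+\zeta}-(c_n+\zeta)\to0$, the centered ranks satisfy the hypothesis of Theorem \ref{thm:general} with $q=p$.
\end{proof}

\begin{lemma}\label{lem:unique}
If the moments $C_\la=\E[q^{\la\cdot X}]$, $\la\in\Y_d$, of a $\bSig_d$-valued random variable $X$ are nicely-behaved with respect to $q$, then they determine its law.
\end{lemma}

\begin{proof}
Fix $b\in\Z$ and $\la\in\Y_d$. For an integer $N<b$, consider the entire function
\[
f_N(z)=\prod_{j\ge N,\ j\ne b}(1-q^{-j}z)=\sum_{m\ge0}a_{N,m}z^m.
\]
Its coefficients satisfy
\[
|a_{N,m}|\le\sum_{N\le j_1<\dots<j_m}q^{-(j_1+\dots+j_m)}\le q^{-Nm-\binom m2}(1-q^{-1})^{-m},
\]
as one sees by writing $j_i=N+(i-1)+t_i$ and summing freely over $t_i\ge0$. Put $e_1=(1,0,\dots,0)$. For fixed $N$ and $\la$ we get $|a_{N,m}|\,C_{\la+me_1}\le q^{O(m+1)-s(\la_1+m)}$, which is summable in $m$. By Fubini's theorem,
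\[
\E\big[q^{\la\cdot X}f_N(q^{X_1})\big]=\sum_{m\ge0}a_{N,m}C_{\la+me_1}.
\]

If $x\ge N$ and $x\ne b$, then $f_N(q^x)=0$. If $-\infty\le x<N$, then $0\le f_N(q^x)\le1$. Hence the left side differs from $f_N(q^b)\,\E[q^{\la\cdot X}\one(X_1=b)]$ by at most $C_\la$. On the other hand,
\[
|f_N(q^b)|=\prod_{i\ge1}(1-q^{-i})\prod_{i=1}^{b-N}(q^i-1)\longrightarrow\infty\qquad\text{as }N\to-\infty.
\]
Therefore
\begin{equation}\label{eq:interp}
\E\big[q^{\la\cdot X}\one(X_1=b)\big]=\lim_{N\to-\infty}\frac1{f_N(q^b)}\sum_{m\ge0}a_{N,m}C_{\la+me_1},
\end{equation}
and the right side depends only on the moments.

The set $K_b=\{x\in\bSig_d:x_1=b\}$ is compact. The functions $q^{\la\cdot x}$, $\la\in\Y_d$, include $1$ and are closed under multiplication. They also separate points: the numbers $q^{x_1+\dots+x_i}$ determine the coordinates of $x$ up to and including the first one equal to $-\infty$, and all later coordinates are $-\infty$. By the Stone--Weierstrass theorem their span is dense in $C(K_b)$. So \eqref{eq:interp} determines the restriction of the law of $X$ to $K_b$, for every $b\in\Z$. The only point outside all the $K_b$ is $(-\infty,\dots,-\infty)$, and it carries the remaining mass.
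\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The sets $\{x:x_1\le b\}$ are compact and $\E[q^{X^{(n)}_1}]$ converges, so $(X^{(n)})$ is tight by Markov's inequality. The second moment of $q^{\la\cdot X^{(n)}}$ converges to $C_{2\la}$, so these variables are uniformly integrable for large $n$. Hence every subsequential limit in distribution has moments $C_\la$. Such limits exist by Prokhorov's theorem, and by Lemma \ref{lem:unique} there is only one law with these moments.
\end{proof}

\section{An estimate for a single matrix}\label{sec:single}

For a root of unity $\omega$ of $p$-power order, put $\phi(\omega)=\E[\omega^\xi]$. Let $\alpha=\P(\xi\not\equiv\xi'\bmod p)>0$. The first bound below is a form of \cite[Lemma 2.2]{W1}.

\begin{lemma}\label{lem:fourier}
Let $N>1$ be a power of $p$. Then
\[
\textup{(a)}\quad|\phi(\omega)|\le e^{-4\alpha/N^2}\ \text{ if }\omega^N=1\ne\omega,\qquad\qquad
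\textup{(b)}\quad\frac1N\sum_{\omega^N=1}|\phi(\omega)|\le\sigma.
\]
\end{lemma}

\begin{proof}
We have $|\phi(\omega)|^2=\E[\operatorname{Re}\omega^{\xi-\xi'}]$. In (a), with probability at least $\alpha$ the $N$th root of unity $\omega^{\xi-\xi'}$ differs from $1$, and then its real part is at most $\cos(2\pi/N)\le1-8/N^2$. So $|\phi(\omega)|^2\le1-8\alpha/N^2$. In (b), the average of $|\phi(\omega)|^2$ is $\P(\xi\equiv\xi'\bmod N)\le\sigma^2$, and we apply Cauchy--Schwarz.
\end{proof}

Let $G$ be a finite abelian $p$-group. A matrix over $\Z_p$ acts on column vectors $g\in G^n$. We write $\gen g$ for the subgroup generated by the entries of $g$.

\begin{prop}\label{prop:single}
Fix $\theta\in(\sigma,1)$, and let $n$ be large in terms of $p$, $\xi$ and $\theta$. For every abelian $p$-group $G$ with $|G|\le n^{1/5}$ and every $f\in G^n$,
\begin{equation}\label{eq:single}
\Big|\sum_{g\in G^n:\ \gen g=G}\P(Ag=f)-1\Big|\le\theta^n.
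\end{equation}
\end{prop}

\begin{proof}
For a character $\psi$ of $G$ and $g\in G^n$, put
\[
T_\psi(g)=\prod_{j=1}^n|\phi(\psi(g_j))|,\qquad S(g)=\sum_{\psi\ne1}T_\psi(g).
\]
The entries of $Ag$ are independent, and the Fourier coefficient at $\psi$ of each has modulus $T_\psi(g)$. By Fourier inversion, $|G|\,\P((Ag)_i=f_i)$ is within $S(g)$ of $1$. Multiplying over $i$ gives
\[
\big|\,|G|^n\,\P(Ag=f)-1\big|\le(1+S(g))^n-1.
\]
Write $\P_g$ and $\E_g$ for the uniform average over $g\in G^n$. The left side of \eqref{eq:single} is then at most
\begin{equation}\label{eq:two}
\P_g(\gen g\ne G)+\E_g\big[\one(\gen g=G)\big((1+S(g))^n-1\big)\big].
\end{equation}
The group $G$ has at most $2^{|G|}$ subgroups, so the first term is at most $2^{|G|}p^{-n}\le2^{|G|}\sigma^n$.

For the second term, let $H(g)$ be the subgroup generated by the elements that occur at least $\sqrt n$ times among the entries of $g$. A character that is nontrivial on $H(g)$ is nontrivial on one of these elements. By Lemma \ref{lem:fourier}(a), for large $n$,
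\begin{equation}\label{eq:frequent}
\sum_{\psi\text{ nontrivial on }H(g)}T_\psi(g)\le|G|\,e^{-4\alpha\sqrt n/|G|^2}\le n^{1/5}e^{-4\alpha n^{1/10}}\le\frac1n.
\end{equation}
We split the expectation in \eqref{eq:two} according to $H(g)$.

\smallskip
\emph{Case 1: $H(g)=G$.} Here $S(g)\le1/n$ by \eqref{eq:frequent}, so $(1+S(g))^n-1\le e^{nS(g)}-1\le2nS(g)$. If $\psi\ne1$ and $g$ is uniform, the values $\psi(g_j)$ are independent and uniform on a nontrivial group of roots of unity. Lemma \ref{lem:fourier}(b) gives $\E_g[T_\psi(g)]\le\sigma^n$. So this case contributes at most $2n|G|\sigma^n$.

\smallskip
\emph{Case 2: $H(g)=H$, a subgroup of index $D>1$.} Since $\gen g=G$, some entry $g_j$ lies outside $H$. As $\psi$ runs over the $D$ characters trivial on $H$, including $\psi=1$, the value $\psi(g_j)$ is equidistributed on a nontrivial group of roots of unity. Using $T_\psi(g)\le|\phi(\psi(g_j))|$, Lemma \ref{lem:fourier}(b) and \eqref{eq:frequent}, we get
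\[
1+S(g)\le D\sigma+1/n\le D(\sigma+1/n).
\]
Each element outside $H$ occurs fewer than $\sqrt n$ times, so at most $m=\lfloor n^{7/10}\rfloor$ entries of $g$ lie outside $H$. Thus
\[
\P_g(H(g)=H)\le\binom nmD^{-(n-m)}\le(n|G|)^mD^{-n}.
\]
The powers of $D$ cancel. Summed over all $H$, this case contributes at most $2^{|G|}(n|G|)^m(\sigma+1/n)^n$.

\smallskip
All three bounds are $e^{o(n)}\sigma^n$, uniformly in $G$ and $f$. Their sum is therefore at most $\theta^n$ for large $n$.
\end{proof}

We allowed $G$ to grow with $n$ only to obtain the following bound, which is needed for part (iii) of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:singular}
$\P(\det A=0)=O(n^{-1/5})$.
\end{corollary}

\begin{proof}
Let $n$ be large, let $N$ be the largest power of $p$ not exceeding $n^{1/5}$, and take $G=\Z/N\Z$. If $\det A=0$, then $Av=0$ for some $v\in\Z_p^n$ with a unit entry. The unit multiples of $v\bmod N$ give at least $N/2$ solutions of $Ag=0$ with $\gen g=G$. By Proposition \ref{prop:single} the expected number of such solutions is at most $2$. Hence $\P(\det A=0)\le4/N\le4pn^{-1/5}$.
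\end{proof}

\section{Counting homomorphisms}\label{sec:count}

\begin{prop}\label{prop:moments}
Let $G$ be an abelian group of order $p^\ell$. Suppose that $k=k(n)\to\infty$ and $k\theta^n\to0$ for some $\theta\in(\sigma,1)$. Then
\[
\lim_{n\to\infty}k^{-\ell}\,\E[\#\Hom(\cok_p(A_k\cdots A_1),G)]=\frac{n_{\max}(G)}{\ell!}.
\]
\end{prop}

\begin{proof}
Homomorphisms $\cok_p(M^T)\to G$ correspond to vectors $g\in G^n$ with $Mg=0$, and $\cok_p(M^T)\cong\cok_p(M)$ by Smith normal form. So the expectation in the statement is
\[
h_k(G):=\sum_{g\in G^n}\P(A_k\cdots A_1g=0).
\]
Fix a large $n$ and define $h_k$ by this formula for all $k\ge0$, so that $h_0(G)=1$. Sort the vectors $g$ by $H=\gen g$ and condition on $f=A_1g$, which lies in $H^n$:
\[
h_k(G)=\sum_{H\le G}\ \sum_{f\in H^n}\Big(\sum_{g:\ \gen g=H}\P(A_1g=f)\Big)\P(A_k\cdots A_2f=0).
\]
By Proposition \ref{prop:single}, each bracket is within $\theta^n$ of $1$. Replacing the brackets by $1$ leaves $\sum_{H\le G}h_{k-1}(H)$.

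Let $u_k(G)$ be the number of chains $H_1\le\dots\le H_k\le G$. Then $u_0(G)=1$ and $u_k(G)=\sum_{H\le G}u_{k-1}(H)$. Induction on $k$, for all subgroups of $G$ at once, gives
\[
(1-\theta^n)^k\,u_k(G)\le h_k(G)\le(1+\theta^n)^k\,u_k(G).
\]
Since $k(n)\theta^n\to0$, it remains to find the asymptotics of $u_k(G)$.

A chain $0\le H_1\le\dots\le H_k\le G$ is specified by its distinct members and by which of its $k+1$ inclusions are strict. So
\[
u_k(G)=\sum_{m=0}^\ell\binom{k+1}m\,\#\{0=K_0<K_1<\dots<K_m=G\}.
\]
This is a polynomial in $k$ with leading term $n_{\max}(G)k^\ell/\ell!$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We need one deterministic fact. For a square matrix $M$ over $\Z_p$, put $r(M)=\rank(p^{d-1}\cok_p(M))$.

\begin{lemma}\label{lem:monotone}
$r(BC)\ge\max(r(B),r(C))$.
\end{lemma}

\begin{proof}
The module $\cok_p(BC)$ surjects onto $\cok_p(B)$. The same then holds after multiplying both by $p^{d-1}$, so $r(BC)\ge r(B)$. Since $r$ is invariant under transposition, also $r(BC)=r(C^TB^T)\ge r(C)$.
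\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume the hypotheses of (ii). Write $k_j=k(n_j)$ and $b_j=\near{\log_pk_j+\zeta}$.

\smallskip
\emph{Step 1: convergence in $\bSig_d$.} We apply Theorem \ref{thm:rescaled} along the subsequence, with $c_j=\log_pk_j$. By Proposition \ref{prop:moments}, the required limits exist and equal
\[
C_\la=p^{-\zeta|\la|}\,\frac{n_{\max}(G_{\la'})}{|\la|!}.
\]
These are the moments \eqref{eq:Lmoments} for $\chi=p^{-\zeta}/(p-1)$.

An abelian group of order $p^i$ has at most $p^i$ subgroups of index $p$, since each is the kernel of a homomorphism to $\Z/p\Z$. Building a chain from the top down gives $n_{\max}(G_{\la'})\le p^{|\la|(|\la|+1)/2}$. For fixed $\la_2,\dots,\la_d$ we have $|\la|=\la_1+O(1)$, so
\[
C_\la\le p^{\la_1^2/2+O(\la_1+1)}/\la_1!.
\]
As $\log(\la_1!)$ grows superlinearly, the $C_\la$ are nicely-behaved. Hence
\[
\big(\rank(p^{i-1}G_{n_j})-b_j\big)_{1\le i\le d}\longrightarrow X
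\]
in distribution on $\bSig_d$, where the law of $X$ is the only one on $\bSig_d$ with moments $C_\la$.

\smallskip
\emph{Step 2: no mass escapes.} The sequence $pk(n)$ also satisfies the hypotheses of (ii), with the same subsequence and the same $\zeta$. Step 1 applies to it, with the same limit $X$ and with centering $b_j+1$ for large $j$. Split a product of $pk_j$ matrices into $p$ independent blocks of $k_j$ consecutive factors. By Lemma \ref{lem:monotone}, for every $t\in\Z$,
\[
\P\big(r(A_{pk_j}\cdots A_1)\le b_j+t\big)\le\P\big(r(A_{k_j}\cdots A_1)\le b_j+t\big)^p,
\]
where the matrices have size $n_j$. The sets $\{x:x_d\le t\}$ are open and closed, so letting $j\to\infty$ gives
\[
\P(X_d\le t-1)\le\P(X_d\le t)^p.
\]
Now let $t\to-\infty$. The number $\beta=\P(X_d=-\infty)$ satisfies $\beta\le\beta^p$, so it is $0$ or $1$. It is not $1$, because $\E[p^{X_1+\dots+X_d}]=C_{(1,\dots,1)}>0$. Thus $X\in\Sig_d$ almost surely.

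\smallskip
\emph{Step 3: conclusion.} Given $\chi>0$, define $\zeta$ by $\chi=p^{-\zeta}/(p-1)$. The hypotheses of (ii) hold for $k(n)=n$ and $n_j=\lceil p^{j-\zeta}\rceil$ with $j$ large. Steps 1 and 2 then show that exactly one law on $\Sig_d$ has the moments \eqref{eq:Lmoments}. This proves (i).

For any sequence as in (ii), we now know that $X$ has the law of $\cL_{d,p^{-1},p^{-\zeta}/(p-1)}$. Points of $\Sig_d$ are open and closed in $\bSig_d$, so by Step 1 the probability of each point converges. This proves (ii).

Finally, if $k(n)=o(n^{1/5})$, then (ii) applies, and by Corollary \ref{cor:singular} all $k(n)$ factors are nonsingular with probability tending to $1$. On that event the groups in (ii) and (iii) are isomorphic. This proves (iii).
\end{proof}

\end{document}
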